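\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ext}{\mathcal{E}}
\newcommand{\Lwf}{L^{\mathsf{wf}}}
\newcommand{\step}[1]{\medskip\noindent\underline{\emph{#1}}\par\nobreak\smallskip}

\title{\Large Offsetting Biases: Optimal Mediation with Opposed Audiences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A sender who knows a uniformly distributed state advises $n\ge2$ receivers through a mediator. Payoffs are quadratic, and she wants some receivers to overestimate the state and others to underestimate it. Goltsman and Pavlov (2011) found the optimal mediation rule for two biases of the same sign; this paper treats opposite signs. We construct a rule that reveals the state to every receiver whose bias is below a \emph{water level} and, for the others, pools low and high states in nested pairs. With two receivers, this rule is optimal if and only if the ratio of the smaller to the larger weighted bias, in absolute value, is at least an explicit constant $\rho^*\approx0.253$. It is then the only optimum, however large the biases are. For any number of receivers and any ratios, we give a closed-form expression for the optimal loss whose error vanishes exponentially as the biases shrink.

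\vspace{6pt}
\noindent\textbf{Keywords:} mediation, cheap talk, multiple audiences, negative assortative disclosure.

\vspace{3pt}
\noindent\textbf{JEL Codes:} C72, D82, D83.
\end{abstract}

\newpage

\section{Introduction}

An informed party often addresses several audiences and would like to mislead them in different directions. A firm wants its lenders to think that it is highly profitable and its union to think that it is not. A government wants bondholders to believe that the economy is strong and aid donors to believe that it is weak. If she speaks to each audience separately, she can shade each report as she likes, and little of what she says is believed.

An intermediary, such as an auditor or a statistical agency, can do better. It can take a single report and decide what each audience hears about it. A lie that helps the informed party with one audience then hurts her with the other. If the two temptations cancel exactly, everything can be revealed. Otherwise some information must be withheld, and the question is how much, and from whom.

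We study this question in the uniform-quadratic model of \citet{CS}. With one receiver and a bias $b\in[0,1/2]$, \citet{GHPS} show that the smallest loss a mediator can achieve is $b(1-b)/3$. With two receivers whose biases have the same sign, \citet{GP} show that it is optimal to treat the receivers independently, so that their losses add up. That solution does not cover opposite signs, the case in which the audiences can offset each other. To our knowledge, this case has remained open.

Our results concern one rule, which we call \emph{water-filling}. It caps the biases at the level $\beta$ at which they sum to zero. A receiver whose bias is at most $\beta$ is told the state. For every other receiver, low states are matched with high states in nested pairs, according to a scalar differential equation. The low state of a pair always leads to the pair's recommendation. The high state leads to it with some probability and is revealed otherwise.

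Section~\ref{sec:rule} constructs the rule and gives our first result, which holds for any number of receivers. Theorem~\ref{thm:value} determines the optimal loss up to an error that is exponentially small for small biases, and shows that water-filling is optimal up to the same error. For two equally weighted receivers with biases $b$ and $-c$, where $b>c>0$, the loss is
\[
\frac{b(1-b)}{3}-\frac{c(1-c)}{3}
\]
up to this error. The one-receiver losses, which add when the biases agree, subtract when they are opposed.

Section~\ref{sec:exact} turns to exact optimality. Theorem~\ref{thm:exact}, our main result, applies whenever the receivers above the water level share a bias $b$, as is always the case with two receivers. It shows that water-filling is optimal if and only if $\beta/b\ge\rho^*\approx0.253$, and that the optimum is then unique. This solves the two-receiver problem, for biases of any size, whenever neither weighted bias exceeds $3.95$ times the other in absolute value. The receiver with the smaller weighted bias learns the state exactly, even if he could learn nothing on his own. For ratios below $\rho^*$, and for unequal biases above the water level, we do not find the exact optimum and have only the bounds of Theorem~\ref{thm:value}.

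\subsection{Related Literature}

The first related literature concerns cheap talk with several audiences. \citet{FG} observe that one audience can discipline what is said to another. The closest paper is \citet{GP}, whose model we use. They compare public, private and combined messages, and they solve the mediation problem for biases of the same sign. With opposite signs, the optimum that we find is neither a public signal nor a pair of independently mediated conversations.

The second concerns optimal mediation. \citet{GHPS} solve the one-receiver problem, showing that the payoff reached by the noisy channels of \citet{BBK} cannot be improved. Their key step expresses welfare through the payoff of the lowest type, and our Lemma~\ref{lem:envelope} is that step with $n$ receivers. They then bound this payoff by giving the lowest type her ideal action. Our argument instead needs a multiplier on the incentives of every type. Duality for truth-telling constraints is used by \citet{Sal} and, for state-independent sender preferences, by \citet{CD}. \citet{DaiM} characterize when mediation can be informative in linear-quadratic games whose informed players also act.

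The third is persuasion with a continuum of states. Once truth-telling is priced, our problem splits into one persuasion problem per receiver. We solve these by exhibiting dual prices, a method due to \citet{Kol} and \citet{DM}. Nested pairs of states, and the balance equation that they satisfy, are the negative assortative disclosure of \citet{KCW}. In these papers the objective is given. Here it depends on the truth-telling multiplier, which has to be found together with the disclosure policy.

\section{Model}

\subsection{Setup}

A sender (she) observes a state $\theta$ that is uniform on $[0,1]$. Each of $n\ge2$ receivers (he) chooses an action $a_i$. Receiver $i$ gets $-(a_i-\theta)^2$, and the sender gets
\[
-\sum_{i=1}^n\lambda_i(a_i-\theta-b_i)^2 .
\]
We call $\lambda_i>0$ the weight and $b_i\in\mathbb R$ the bias of receiver $i$. Placing the biases in the receivers' payoffs gives the same model after a shift of each action. Only actions in $[0,1]$ can be best responses, so we restrict attention to them.

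The audiences are \emph{opposed}: $\min_i b_i<0<\bar b:=\max_i b_i$. Let $B:=\sum_i\lambda_ib_i$ be the net bias. If $B=0$, announcing the state to everyone is an equilibrium. If $B<0$, reflecting states and actions reverses all signs. We therefore assume $B>0$.

\subsection{Mediation Rules and Solution Concept}

The sender reports a state to a mediator, who privately recommends an action to each receiver. By the revelation principle \citep{Mye,For}, we may require truthful reports and obedient actions. Payoffs are additive across receivers, so correlation among the recommendations, given the report, is irrelevant.

A \emph{channel} is thus a Markov kernel from reports to recommendations, and a \emph{rule} consists of one channel per receiver. A channel is \emph{obedient} if $\E[\theta\mid a]=a$ almost surely under truthful reporting. Equivalently,
\begin{equation}\label{eq:obey}
\E[R(a)(a-\theta)]=0\quad\text{for every bounded measurable }R .
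\end{equation}
A rule is \emph{feasible} if its channels are obedient and no type of the sender gains by misreporting. Its \emph{loss} is
\[
L:=\sum_i\lambda_i\,\E(a_i-\theta)^2 .
\]
The sender's ex ante payoff is $-L-\sum_i\lambda_ib_i^2$, and the weighted sum of the receivers' payoffs is $-L$. We write $L^*$ for the infimum of $L$ over feasible rules, and call a feasible rule \emph{optimal} if it attains $L^*$.

For each receiver, define
\[
d_i(\theta):=\E[a_i-\theta\mid\theta],\qquad
U_i(\theta):=\E[2b_i(a_i-\theta)-(a_i-\theta)^2\mid\theta],
\]
and put $d:=\sum_i\lambda_id_i$ and $U:=\sum_i\lambda_iU_i$. Then $U(\theta)$ is the payoff of type $\theta$ relative to full revelation.

\begin{lemma}[The Lowest Type Determines the Loss]\label{lem:envelope}
A rule with obedient channels is feasible if and only if $\sum_i\lambda_i\E[a_i\mid\theta]$ is nondecreasing and
\begin{equation}\label{eq:envelope}
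U(\theta)=U(0)+2\int_0^\theta\bigl(d(s)-B\bigr)\dd s\quad\text{for all }\theta .
\end{equation}
Whenever obedient channels satisfy \eqref{eq:envelope}, with any constant $B$, their loss is $L=(B-U(0))/3$.
\end{lemma}
\begin{proof}
In Appendix~\ref{apx:envelope}.
\end{proof}

\section{The Water-Filling Rule}\label{sec:rule}

Lemma~\ref{lem:envelope} constrains only a sum over receivers. One channel may therefore reward high reports, provided another punishes them. We keep track of this by a fictitious tax.

\begin{definition}[Balanced Channel]
Receiver $i$'s channel is \emph{balanced at $\beta_i$} if it is obedient, $\E[a_i\mid\theta]$ is nondecreasing, and
\[
U_i(\theta)=U_i(0)+2\int_0^\theta\bigl(d_i(s)-(b_i-\beta_i)\bigr)\dd s\quad\text{for all }\theta .
\]
\end{definition}

Such a channel would induce truth-telling if receiver $i$ were the only audience, with unit weight, and the sender paid $2\beta_i$ per unit of her report. Full revelation is balanced at $b_i$. By Lemma~\ref{lem:envelope}, balanced channels form a feasible rule whenever $\sum_i\lambda_i\beta_i=0$.

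\begin{definition}[Water Level]
The \emph{water level} is the unique $\beta\in(0,\bar b)$ such that $\sum_i\lambda_i\min\{b_i,\beta\}=0$. Receiver $i$ is \emph{extreme} if $b_i>\beta$ and \emph{moderate} otherwise.
\end{definition}

The sum is continuous and strictly increasing in $\beta\in[0,\bar b]$, negative at $0$ and positive at $\bar b$, so the water level is well defined. Every receiver with a negative bias is moderate. Let $\ext$ be the set of extreme receivers, and let $\gamma_i:=b_i-\beta$ for $i\in\ext$. Then $B=\sum_{i\in\ext}\lambda_i\gamma_i$.

\subsection{The Nested Channel}

We now build a channel that is balanced at $\beta$ for a receiver with bias $b>\beta$. Put $\gamma:=b-\beta$. The channel pairs states on the two sides of a pivot, and we index a pair by the distance $\ell$ between its two states. The pair's recommendation exceeds its low state by $S(\ell)$, where
\begin{equation}\label{eq:ode}
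\ell S'=\frac{(\gamma-S)\bigl(2\gamma\ell-S(2b-S)\bigr)}{(b-S)(S+2\gamma)},\qquad S(0)=0 .
\end{equation}
The other ingredients are explicit in $S$:
\[
t:=-\beta\ln\Bigl(1-\frac S\gamma\Bigr),\quad X:=t+S,\quad Z:=\ell-X,\quad
q:=\frac{2\gamma\ell-S(2b-S)}{(\ell-S)(\ell-S+2b)} .
\]

\begin{lemma}[Nested Pairs]\label{lem:ode}
Equation \eqref{eq:ode} has a unique solution that is analytic at $0$, and it extends to $[0,\infty)$. The functions $t$, $X$ and $Z$ increase strictly from $0$ to $\infty$. For $\ell>0$ we have $0<S<\gamma$, $X>\ell/2$ and $0<q<1$.
\end{lemma}
\begin{proof}
In Appendix~\ref{apx:ode}.
\end{proof}

\begin{definition}[Nested Channel]
The \emph{nested channel} for $(b,\beta)$ has pivot $m:=X(1)$. The report $m$ leads to the recommendation $m$. For each $\ell\in(0,1]$,
\begin{itemize}
\item the report $m-X(\ell)$ leads to the recommendation $m-t(\ell)$;
\item the report $m+Z(\ell)$ leads to the recommendation $m-t(\ell)$ with probability $q(\ell)$, and is passed on unchanged otherwise.
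\end{itemize}
\end{definition}

\begin{proposition}[The Nested Channel Is Balanced]\label{prop:balanced}
The nested channel for $(b,\beta)$ is balanced at $\beta$, and
\[
\E(a-\theta)^2=\frac{\gamma-S(1)\bigl(2b-S(1)\bigr)}{3}\le\frac{\gamma}{12b}.
\]
\end{proposition}
\begin{proof}
In Appendix~\ref{apx:balanced}.
\end{proof}

Under full revelation, the tax would be too small to stop the sender from exaggerating. The nested channel makes up the difference in two ways. It rewards a low report with an action above the state, and it punishes a high report with the risk of an action well below the state. Both distortions use the same recommendation, so they cancel in the receiver's inference.

\begin{definition}[Water-Filling Rule]
The \emph{water-filling rule} reveals the report to every moderate receiver and gives each extreme receiver $i$ the nested channel for $(b_i,\beta)$.
\end{definition}

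Receiver $i$'s channel is balanced at $\min\{b_i,\beta\}$, so the rule is feasible. We denote its loss by $\Lwf$.

\subsection{The Value of Mediation}

To bound the loss of other rules, we average \eqref{eq:envelope} over types with a weight $\eta$. It is convenient to allow any state interval $J=[\theta_0,\theta_1]$, with $\theta_0$ in the role of $0$. Let $\eta$ be positive, continuous and decreasing, and let $H'=-\eta$. Define
\begin{align*}
K_b(\theta,a)&:=\eta(\theta)(a-\theta)^2+2\bigl(H(\theta)-b\eta(\theta)\bigr)(a-\theta),\\
\Psi_b(x,z)&:=\eta(z)(z-x)+2\int_x^z\eta-2b\bigl(\eta(x)-\eta(z)\bigr),\qquad x\le z .
\end{align*}
Note that $\Psi_b$ is nonincreasing in $b$. The \emph{cost} of receiver $i$'s channel is
\[
C_i:=\int_J\E[K_{b_i}(\theta,a_i)\mid\theta]\dd\theta .
\]
For an obedient channel, it does not depend on the additive constant in $H$.

\begin{lemma}[Pricing Truth-Telling]\label{lem:price}
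(a) If obedient channels satisfy \eqref{eq:envelope} on $J$, with any constant $B$, then
\[
U(\theta_0)\int_J\eta=2B\int_J(\theta-\theta_0)\eta(\theta)\dd\theta-\sum_i\lambda_iC_i .
\]
(b) If $\Psi_{b_i}(x,z)\ge0$ for all $x<z$ in $J$, then $C_i\ge0$ for every obedient channel. If these inequalities on $\Psi_{b_i}$ are strict, then $C_i=0$ only if $a_i=\theta$ almost surely.
\end{lemma}
\begin{proof}
In Appendix~\ref{apx:price}.
\end{proof}

Two elementary choices of $\eta$ give bounds for all parameter values. Let
\[
L_0:=\sum_{i\in\ext}\lambda_i\,\frac{b_i(1-b_i)-\beta(1-\beta)}{3},\qquad
r_i:=\gamma_i\exp\Bigl(-\frac{1-2\gamma_i}{2\beta}\Bigr).
\]

\begin{theorem}[Opposed Biases Subtract]\label{thm:value}
For any number of opposed receivers,
\begin{align}
L_0\le L^*&\le\Lwf\le L_0+\frac13\sum_{i\in\ext}\lambda_ir_i(2\beta+r_i),\label{eq:small}\\
\frac{B}{12\bar b+3}\le L^*&\le\Lwf\le\sum_{i\in\ext}\frac{\lambda_i\gamma_i}{12b_i}.\label{eq:large}
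\end{align}
\end{theorem}
\begin{proof}
In Appendix~\ref{apx:value}.
\end{proof}

If all biases are multiplied by $s\to0$, then $L_0$ is of order $s$, while the gap in \eqref{eq:small} is $O(e^{-1/(2s\beta)})$. Thus $L_0$ gives the optimal loss to every polynomial order in the biases. The bounds \eqref{eq:large} are useful for large biases. With one extreme receiver, they differ by the factor $1+1/(4\bar b)$.

\section{When Is Water-Filling Exactly Optimal}\label{sec:exact}

Theorem~\ref{thm:value} leaves a gap between the two bounds. This section identifies when the upper end, $\Lwf$, is the true value. The answer depends on the ratio of the water level to the extreme bias, and not on their size.

\begin{definition}[Critical Ratio]
Let
\[
\Phi_\rho(v):=(2+\rho)v^3+(4+\rho)v^2+(7\rho-2)v+\rho(4\rho-1).
\]
The \emph{critical ratio} $\rho^*$ is the smallest $\rho>0$ such that $\Phi_\rho(v)\ge0$ for all $v\ge0$.
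\end{definition}

We have $\Phi_\rho(0)<0$ for $0<\rho<1/4$, and $\Phi_\rho(v)$ increases in $\rho\ge1/4$ for each $v\ge0$. So $\Phi_\rho$ is nonnegative on $[0,\infty)$ exactly when $\rho\ge\rho^*$. Moreover $0.2530<\rho^*<0.2531$, because $\Phi_{0.253}(0.0264)<0$, while $\Phi_{0.2531}$ without its cubic term has negative discriminant.

\begin{theorem}[Exact Optimality]\label{thm:exact}
Suppose that all extreme receivers have the same bias $b$. The water-filling rule is optimal if and only if $\beta/b\ge\rho^*$. In that case, every optimal rule induces the same joint distribution of $(\theta,a_i)$ as water-filling, for every $i$.
\end{theorem}
\begin{proof}
In Appendix~\ref{apx:exact}.
\end{proof}

With two receivers and $b_1>0>b_2$, the water level is $\beta=\lambda_2|b_2|/\lambda_1$, and only receiver~1 is extreme.

\begin{corollary}[Two Opposed Audiences]\label{cor:two}
Let $n=2$, $b_1>0>b_2$, and $\rho^*\le\lambda_2|b_2|/(\lambda_1b_1)<1$. Up to null sets, the unique optimal rule reveals the state to receiver~2 and gives receiver~1 the nested channel for $(b_1,\beta)$. Its loss is
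\[
L^*=\frac{\lambda_1}{3}\Bigl[b_1-\beta-S(1)\bigl(2b_1-S(1)\bigr)\Bigr].
\]
\end{corollary}

\subsection{Proof Sketch of Theorem~\ref{thm:exact}}

By Lemmas~\ref{lem:envelope} and~\ref{lem:price}, it suffices to find one weight $\eta$ under which every channel of the rule has the least cost among obedient channels. The nested channel tells us which weight to try. We attach a multiplier $R(a)$ to obedience. A high state must be indifferent between its two recommendations, and every recommendation must satisfy a first-order condition. These requirements lead to formulas for $\eta$ and $R$ in terms of $S$.

The main work is to show that no state is cheaper at any other recommendation. For high states, and for moderate receivers, this holds at every ratio $\rho=\beta/b$. The binding case is a low state, at distance $X$ below the pivot, sent to an action at distance $vX$ \emph{above} the pivot. For small $X$, the extra cost is proportional to $X^3\Phi_\rho(v)$ to leading order. Monotonicity properties of \eqref{eq:ode} show that small $X$ is the worst case, which proves sufficiency.

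If $\Phi_\rho$ takes a negative value, we divert a small mass of low states in this way and solve the truth-telling equations again around the diversion. The resulting rule is feasible and has a smaller loss.

\subsection{Interpretation of Theorem~\ref{thm:exact}}

One might expect the mediator to spread the distortion over both audiences. To see why it does not, recall that the sender's net temptation is to report too high, so the mediator wants to reward low reports. Any obedient channel moves the actions in the lowest states upward on average. For receiver~1, this is a reward. For receiver~2, whose action the sender wants to be low, it is a punishment. Withholding information from receiver~2 thus wastes information and also discourages the reports that need encouragement.

The optimum needs both a single report and private recommendations. Separate reports could not reveal the state to receiver~2, and a public recommendation would give both receivers the same information.

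Below the critical ratio, water-filling can be improved, but for small biases the improvement is slight. For two receivers with $b_1\le1/4$ and $\beta/b_1<\rho^*$, we have $\beta<0.0635$ and $r_1/\gamma_1<0.0072$. Then \eqref{eq:small} gives
\[
\frac{\Lwf}{L^*}-1\le\frac{r_1}{\gamma_1}\cdot\frac{2\beta+r_1}{1-b_1-\beta}<0.0014 .
\]

\subsection{A Numerical Example}

We compare the optimum with two benchmarks. Under \emph{separate} mediation, the sender makes one report for each receiver. Under \emph{public} mediation, both hear the same recommendation, which amounts to one receiver with the average bias. Both losses follow from the result of \citet{GHPS} that the least one-receiver loss is $|b|(1-|b|)/3$ for $|b|\le1/2$ and $1/12$ otherwise.

\begin{example}
Let $n=2$ and $\lambda_1=\lambda_2=1$. The biases $(b_1,b_2)$ are either $(0.2,-0.1)$ or $(2,-1)$.
\end{example}

Corollary~\ref{cor:two} applies to both cases, and Theorem~\ref{thm:value} locates the optimal loss without solving \eqref{eq:ode}.
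\begin{center}
\begin{tabular}{lccc}
\hline
$(b_1,b_2)$ & Separate & Public & Optimal\\
\hline
$(0.2,-0.1)$ & $0.0833$ & $0.0317$ & between $0.02333$ and $0.02346$\\
$(2,-1)$ & $1/6$ & $1/6$ & between $1/27$ and $1/24$\\
\hline
\end{tabular}
\end{center}
In the second case, neither benchmark transmits any information. The optimal rule informs receiver~2 perfectly and removes at least half of receiver~1's prior variance.

\section{Summary}

We have studied mediation between a sender and audiences that she would like to mislead in opposite directions. The water-filling rule informs the moderate audiences fully and uses their reactions to discipline the sender. The remaining temptation is absorbed by pooling nested pairs of states for the extreme audiences.

With two audiences, this rule is the unique optimum when the ratio of their weighted biases is at least $\rho^*\approx0.253$, and it is not optimal below that ratio. With any number of audiences, it is optimal up to an error that is exponentially small for small biases. The exact optimum below the critical ratio, and with unequal extreme biases, remains open.

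\appendix

\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:envelope}}\label{apx:envelope}

Let $y(\theta):=\sum_i\lambda_i\E[a_i\mid\theta]$ and $w(\theta):=\sum_i\lambda_i\E[2b_ia_i-a_i^2\mid\theta]$. If type $\theta$ reports $\theta'$, she gets
\[
2\theta y(\theta')+w(\theta')-\sum_i\lambda_i(\theta+b_i)^2 .
\]
Truth-telling is optimal if and only if $2y(\theta)$ is a subgradient of $\theta\mapsto2\theta y(\theta)+w(\theta)$ at every $\theta$. This holds if and only if $y$ is nondecreasing and that function is an indefinite integral of $2y$. The function equals $U(\theta)+\sum_i\lambda_i\theta^2+2B\theta$, so the last condition is \eqref{eq:envelope}.

By \eqref{eq:obey}, $\int_0^1d=0$, $\int_0^1U=-L$ and $\int_0^1\theta d(\theta)\dd\theta=-L$. Integrating \eqref{eq:envelope} gives
\[
-L=U(0)+2\int_0^1(1-\theta)\bigl(d(\theta)-B\bigr)\dd\theta=U(0)+2L-B .
\]

\subsection{Proof of Lemma~\ref{lem:ode}}\label{apx:ode}

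The construction is homogeneous in $(\ell,S,b,\beta)$. We therefore measure lengths in units of $b$, so that $b=1$, $\beta=\rho\in(0,1)$ and $\gamma=1-\rho$. Primes on functions of $\ell$ denote derivatives in $\ell$.

\step{Step 1: Existence.}

We use the Briot--Bouquet theorem \citep[Chapter~11]{Hil}: if $f$ is analytic near $(0,0)$, $f(0,0)=0$, and $\partial_Sf(0,0)$ is not a positive integer, then $\ell S'=f(\ell,S)$ has a unique solution that is analytic at $0$ and vanishes there. In \eqref{eq:ode}, the linear part of $f$ is $\gamma\ell-S$. So the solution exists, is real by uniqueness, and satisfies $S=\gamma\ell/2+O(\ell^2)$.

Put $u:=S(2-S)$. For small $\ell>0$ we have $0<S<\gamma$ and $u<2\gamma\ell$, and $S'>0$ as long as these inequalities hold. The solution cannot reach $S=\gamma$, because that constant solves the differential equation. It cannot reach $u=2\gamma\ell$, because there $S'=0$ and $(2\gamma\ell-u)'>0$. Hence it exists and increases on $[0,\infty)$. Its limit is $\gamma$, since otherwise $S'$ would tend to a positive constant. Thus $t\to\infty$.

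\step{Step 2: Identities.}

The following notation is used in the rest of the appendix:
\[
D:=\ell-S=Z+t,\qquad W:=D+2,\qquad Q:=\frac{2\gamma\ell-u}{W},\qquad p:=\frac QS .
\]
Since $u<2\gamma\ell$ and $S<1$, we have $W>0$ and $Q>0$ for $\ell>0$. Also $q=Q/D$. Expanding the definitions gives
\begin{equation}\label{eq:alg}
S+Q=\frac{\ell(S+2\gamma)}{W},\qquad 2\gamma-Q=\frac{(2-S)(S+2\gamma)}{W}.
\end{equation}
From \eqref{eq:ode}, the first identity in \eqref{eq:alg}, and $t'=\rho S'/(\gamma-S)$, we get
\begin{equation}\label{eq:der}
X'=\frac{Q}{S+Q},\quad Z'=\frac{S}{S+Q},\quad S'=\frac{\gamma-S}{1-S}X',\quad t'=\frac{\rho}{1-S}X' .
\end{equation}
So $t$, $X$ and $Z$ increase strictly. Since $Q<2\gamma$, we have $Z'>S/(S+2\gamma)$, and $Z\to\infty$. Moreover, $u'=2(\gamma-S)X'$ and $SX'=QZ'$ imply
\begin{equation}\label{eq:QW}
(QW)'=2\gamma-u'=2(\gamma+Q)Z' .
\end{equation}

\step{Step 3: Inequalities.}

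Since $W'>Z'$ and $W>2\gamma+Z$, equation \eqref{eq:QW} gives
\[
W(Q-Z)'<(2\gamma+Q-W)Z'<(Q-Z)Z' .
\]
As $Q-Z$ vanishes at $0$, Gronwall's inequality yields $Q<Z$ for $\ell>0$. The display then yields $Q'<Z'$. In particular, $q<1$.

Next, $p\to1$ as $\ell\to0$. Differentiating the logarithm of $1+p=\ell(S+2\gamma)/(SW)$ gives
\[
\frac{p'}{1+p}=\frac{2-S}{\ell W}+S'\Bigl[\frac1W-\frac{2\gamma}{S(S+2\gamma)}\Bigr].
\]
Eliminating $\ell$, $W$ and $S'$ by \eqref{eq:alg} and \eqref{eq:der}, we obtain
\[
p'=\frac{A}{S(1-S)(2-S)(S+2\gamma)},\qquad A:=\rho p^2S^2-4\gamma^2(1-S)(p-1).
\]
Thus $p'>0$ wherever $p\le1$. If $p(\ell_0)\le1$ for some $\ell_0>0$, then $p$ would increase strictly on $(0,\ell_0]$, contradicting $p(0+)=1$. So $p>1$, and hence $A>0$ at points arbitrarily close to $0$. At any zero of $A$ we have $p'=0$, so that $A'=[2\rho p^2S+4\gamma^2(p-1)]S'>0$. Therefore $A$ stays positive and $p$ is increasing.

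It follows that $X'>Z'$, so $X>\ell/2$. Together with $t'>\rho X'$, we have shown that for $\ell>0$,
\begin{equation}\label{eq:chain}
S<Q<Z<X<t/\rho,\qquad Q'<Z'<X',\qquad p'>0 .
\end{equation}

\subsection{Proof of Proposition~\ref{prop:balanced}}\label{apx:balanced}

Keep the units of Appendix~\ref{apx:ode} and place the pivot at $0$. The state interval becomes $J=[-X(\bar\ell),Z(\bar\ell)]$, where $\bar\ell$ is the reciprocal of the original bias. The pair $\ell$ consists of the states $-X$ and $Z$, and its recommendation is $-t$. We write $d$ and $U$ for the functions of this one channel.

The channel is obedient, because $\E[R(a)(a-\theta)]$ is proportional to
\[
\int_0^{\bar\ell}R(-t)\,(SX'-QZ')\dd\ell=0 .
\]
The mean recommendation is $-t$ at the state $-X$ and $Z-Q$ at the state $Z$. It is continuous and, by \eqref{eq:chain}, increasing in the state.

At the state $-X$ we have $d=S$ and $U=u$, so $\mathrm dU/\mathrm d\theta=-u'/X'=2(d-\gamma)$. At the state $Z$ we have $d=-Q$ and $U=-QW$, so \eqref{eq:QW} gives $\mathrm dU/\mathrm d\theta=2(d-\gamma)$ again. Since $U$ is continuous at $0$, the channel is balanced. The formula for its loss follows from the last part of Lemma~\ref{lem:envelope}, in the original units.

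For the upper bound, $Q>S$ means $2\gamma D>S(D-S+4-2\gamma)$. As $D>S$, this implies $S<\gamma D$. By \eqref{eq:alg}, $S+Q<\gamma\ell$, and so $SX'=SQ/(S+Q)<\gamma\ell/4$. In the original units this reads $SX'<\gamma\ell/(4b)$, and
\[
\E(a-\theta)^2=\int_0^1\bigl(S^2X'+qD^2Z'\bigr)\dd\ell=\int_0^1\ell SX'\dd\ell\le\frac{\gamma}{12b}.
\]

\subsection{Proof of Lemma~\ref{lem:price}}\label{apx:price}

For (a), take $H(\theta)=\int_\theta^{\theta_1}\eta$. Integration by parts gives
\[
\int_J\eta U=U(\theta_0)\int_J\eta+2\int_JH\,(d-B).
\]
The claim follows from $\int_JH=\int_J(\theta-\theta_0)\eta$ and $\sum_i\lambda_iC_i=\int_J(2Hd-\eta U)$.

For (b), let $g:=H-b_i\eta$. By \eqref{eq:obey}, the cost is unchanged if we replace $K_{b_i}$ by
\begin{equation}\label{eq:full}
K_{b_i}(\theta,a)-2g(a)(a-\theta)=\eta(\theta)(a-\theta)^2+2\bigl(g(\theta)-g(a)\bigr)(a-\theta).
\end{equation}
Put $x:=\min\{a,\theta\}$ and $z:=\max\{a,\theta\}$. Since $\eta(\theta)\ge\eta(z)$, this expression is at least $(z-x)\Psi_{b_i}(x,z)$. Both claims follow.

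\subsection{Proof of Theorem~\ref{thm:value}}\label{apx:value}

\step{Lower bounds.}

Fix a feasible rule. Take $\eta(\theta)=e^{-\theta/\beta}$ and $H=\beta\eta$. For a moderate receiver,
\[
\Psi_{b_i}(x,z)=\eta(z)(z-x)+2(\beta-b_i)\bigl(\eta(x)-\eta(z)\bigr)\ge0,
\]
so $C_i\ge0$. For an extreme receiver, $K_{b_i}=\eta(\theta)[(a-\theta)^2-2\gamma_i(a-\theta)]\ge-\gamma_i^2\eta(\theta)$. The $\eta$-weighted mean of $\theta$ on $[0,1]$ is less than $\beta$. Lemma~\ref{lem:price}(a) gives $U(0)\le2B\beta+\sum_{i\in\ext}\lambda_i\gamma_i^2$, and Lemma~\ref{lem:envelope} gives
\[
3L\ge\sum_{i\in\ext}\lambda_i\gamma_i(1-2\beta-\gamma_i)=3L_0 .
\]

Now take $\eta(\theta)=(2\bar b+\theta)^{-3}$. Then $2\int_x^z\eta=(2\bar b+x)\eta(x)-(2\bar b+z)\eta(z)$, so $\Psi_{\bar b}(x,z)=x(\eta(x)-\eta(z))\ge0$. Hence $C_i\ge0$ for all $i$. The $\eta$-weighted mean of $\theta$ is $2\bar b/(4\bar b+1)$. Therefore $U(0)\le4B\bar b/(4\bar b+1)$, and $3L\ge B/(4\bar b+1)$.

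\step{Upper bounds.}

The upper bound in \eqref{eq:large} follows from Proposition~\ref{prop:balanced}. For \eqref{eq:small}, fix $i\in\ext$ and put $y:=\gamma_i-S(1)=\gamma_ie^{-t(1)/\beta}$. By Lemma~\ref{lem:ode}, $t(1)=X(1)-S(1)>1/2-\gamma_i$, so $0<y<r_i$. By Proposition~\ref{prop:balanced},
\[
3\,\E(a_i-\theta)^2=b_i(1-b_i)-\beta(1-\beta)+y(2\beta+y).
\]
Taking the weighted sum over $\ext$ completes the proof.

\subsection{Proof of Theorem~\ref{thm:exact}}\label{apx:exact}

We use the units and notation of Appendices~\ref{apx:ode} and~\ref{apx:balanced}. The state interval is $J=[\theta_0,\theta_1]=[-X(\bar\ell),Z(\bar\ell)]$. Extreme receivers have bias $1$, and moderate receivers have bias at most $\rho$. By Lemma~\ref{lem:envelope}, minimizing the loss is the same as maximizing $U(\theta_0)$. Steps 1--4 hold for every $\rho\in(0,1)$.

\step{Step 1: The multiplier on truth-telling.}

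Define functions $h$ and $k$ of $\ell\ge0$ by
\[
h'=-\frac{3hZ'}{W},\quad h(0)=1,\qquad k:=h+\frac{3\gamma h\ell}{2(1-S)(\gamma-S)} .
\]
Set $\eta(Z):=h$ and $\eta(-X):=k$. This defines a positive, locally Lipschitz function on $\mathbb R$. Since $W$ increases from $2$,
\begin{equation}\label{eq:h}
e^{-3Z/2}\le h\le e^{-3Z/W}\le\frac{W}{W+3Z}.
\end{equation}

We claim that
\begin{equation}\label{eq:I}
I:=\int_{-X}^Z\eta=\frac{h\ell(S+2\gamma)}{2(\gamma-S)} .
\end{equation}
By \eqref{eq:alg} and \eqref{eq:der}, $h'/h=-3S/(\ell(S+2\gamma))$. The logarithmic derivative of the right side of \eqref{eq:I} is therefore
\[
\frac{2(\gamma-S)}{\ell(S+2\gamma)}+\frac{3\gamma X'}{(S+2\gamma)(1-S)} .
\]
So its derivative is $h+(k-h)X'=hZ'+kX'=I'$. Both sides vanish at $0$, which proves the claim. It follows that
\begin{equation}\label{eq:kh}
(1-S)(k-h)=I+h\ell/2 .
\end{equation}

Let $\tau:=\rho/(1-S)\in(0,1)$, so that $S'=(1-\tau)X'$. Differentiating \eqref{eq:kh} and using $1-S+\ell/2=(W-S)/2$ gives
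\begin{equation}\label{eq:k}
(1-S)k'=(2-\tau)(k-h)X'+\frac{3h}{2}\Bigl(X'+\frac{SZ'}{W}\Bigr).
\end{equation}
We draw three consequences for $\ell>0$. First, $k'>3hX'/2>-h'>0$. So $\eta$ is strictly decreasing, and $k+h>2$, that is,
\begin{equation}\label{eq:c1}
k-h>2(1-h).
\end{equation}
Second, $(1-S)k'\ge kX'$. By \eqref{eq:der}, $k(\gamma-S)$ is then nondecreasing, hence at least $\gamma$, that is,
\begin{equation}\label{eq:c2}
(\gamma-S)(k-1)\ge S .
\end{equation}
Third, multiply \eqref{eq:k} by $2\tau/X'$ and use $\tau(2-\tau)<1$, \eqref{eq:chain} and \eqref{eq:h} to get
\begin{equation}\label{eq:c3}
\frac{2\rho k'}{X'}<2(k-h)+3h\Bigl(1+\frac ZW\Bigr)=2k+h\,\frac{W+3Z}{W}\le2k+1 .
\end{equation}

\step{Step 2: The multiplier on obedience.}

Let $H(\theta):=-\int_0^\theta\eta$ and $g:=H-\eta$. Define $R$ on $\mathbb R$ by
\[
R(Z):=2g(Z),\qquad R(-t):=2g(Z)-hD .
\]
Differentiating in $\ell$ and using $Wh'=-3hZ'$, we find that the slopes of $R$ are
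\begin{equation}\label{eq:R}
R'(-t)=h,\qquad R'(Z)=\frac{2h(1-D)}{W}.
\end{equation}
Both equal $1$ at the origin, and $R'$ is locally Lipschitz. Also, $R$ is strictly convex on $(-\infty,0]$. For each $\ell>0$, put
\[
N_\ell(a):=R(a)-R(-t)-h\,(a+t)=h\,(Z-a)+R(a)-2g(Z).
\]
Then $N_\ell(a)\ge0$ for $a\le0$, with equality only at $a=-t$. By \eqref{eq:kh},
\begin{equation}\label{eq:foc}
2g(-X)-R(-t)=2I-2(k-h)+hD=S(h-2k).
\end{equation}

Define $P(Z):=0$ and $P(-X):=-S^2(k-h)$, and let
\[
\Gamma(\theta,a):=K_1(\theta,a)-R(a)(a-\theta)-P(\theta).
\]
By \eqref{eq:obey}, the cost of any obedient channel for an extreme receiver is
\begin{equation}\label{eq:cost}
\int_JP+\int_J\E[\Gamma(\theta,a)\mid\theta]\dd\theta .
\end{equation}
Substituting the definition of $N_\ell$ and \eqref{eq:foc} gives
\begin{align}
\Gamma(Z,a)&=(Z-a)N_\ell(a),\label{eq:high}\\
\Gamma(-X,a)&=(k-h)(a+t)^2-(a+X)N_\ell(a).\label{eq:low}
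\end{align}
In particular, $\Gamma$ vanishes at every recommendation that the nested channel makes.

\step{Step 3: High states.}

Let $0\le x<z=Z(\ell)$. Since $\eta'(z)=-3h/W$ and $z-x<D$,
\[
\partial_z\Psi_1(x,z)=3h\Bigl(1-\frac{2+z-x}{W}\Bigr)>0 .
\]
Hence $\Psi_1(x,z)>0$ whenever $0\le x<z$. For $a\ge0$, $\Gamma(Z,a)$ is the expression \eqref{eq:full} with bias $1$, so it is positive unless $a=Z$. For $a\le0$, it is positive unless $a=-t$, by \eqref{eq:high}.

\step{Step 4: Moderate receivers.}

We show that $\Psi_\rho(x,z)>0$ for all $x<z$. If $x\ge0$, this follows from Step~3 and $\Psi_\rho\ge\Psi_1$. Otherwise write $x=-X(\ell)$.

If $z\le0$, then $\eta(z)\ge1$, and \eqref{eq:c3} gives
\[
-\partial_x\Psi_\rho(x,z)=\eta(z)+2k-2\rho k'/X'>0 .
\]
Since $\Psi_\rho(z,z)=0$, the claim follows.

If $z>0$, write $z=Z(\tilde\ell)$. By \eqref{eq:foc},
\[
\Psi_1(x,z)=\eta(z)(z-x)+2g(x)-2g(z)=N_{\tilde\ell}(-t)+S\bigl(\eta(z)+h-2k\bigr),
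\]
where $t,S,h,k$ are evaluated at $\ell$. We have $N_{\tilde\ell}(-t)\ge0$ and $\Psi_\rho=\Psi_1+2\gamma(k-\eta(z))$. Using $\eta(z)<1$ and \eqref{eq:c2},
\[
\Psi_\rho(x,z)\ge2(\gamma-S)\bigl(k-\eta(z)\bigr)+S\bigl(h-\eta(z)\bigr)\ge2S-S>0 .
\]

\step{Step 5: Low states, when $\rho\ge\rho^*$.}

Fix $\ell>0$. We show that $\Gamma(-X,a)>0$ for $a\ne-t$. Recall that $\rho^*>1/4$.

Let $j(s):=1-R'(-s)$ for $s\ge0$, so that $j(t)=1-h$. Its slope at $t$ is
\[
-\frac{h'}{t'}=\frac{3h(1-S)}{\rho pW},
\]
which decreases in $\ell$ by \eqref{eq:chain}. So $j$ is concave, with $j(0)=0$. Put $\sigma:=j(t)/t>0$. Then $j(s)\ge\sigma s$ for $s\le t$, and $j(s)\le\sigma s$ for $s\ge t$. For $a\le0$, the slope of $N_\ell$ is $j(t)-j(-a)$. Integrating from $-t$ gives
\begin{equation}\label{eq:N}
0\le N_\ell(a)\le\tfrac12\sigma(a+t)^2\qquad\text{for }a\le0 .
\end{equation}
By \eqref{eq:c1}, $k-h>2\sigma t$, and by \eqref{eq:chain}, $X<t/\rho$. For $a\le0$ with $a\ne-t$, equation \eqref{eq:low} now gives
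\[
\Gamma(-X,a)\ge\sigma t(a+t)^2\Bigl(2-\frac1{2\rho}\Bigr)>0 .
\]

Next let $a>0$. By \eqref{eq:N},
\begin{equation}\label{eq:N2}
N_\ell(a)\le\sigma\Bigl(\frac{t^2}2+ta\Bigr)-\int_0^a\bigl(1-R'(z)\bigr)\dd z .
\end{equation}
We claim that
\begin{equation}\label{eq:slope}
1-R'(z)\ge\frac{3(2+\rho)z}{2+9z}\qquad\text{for all }z>0 .
\end{equation}
To see this, let $\tilde D$ be the value of $D$ at the pair containing $z$. Then $\tilde D\ge(1+\rho)z$ by \eqref{eq:chain}. If $\tilde D\ge1$, then $R'(z)\le0$ by \eqref{eq:R}, while the right side of \eqref{eq:slope} is below $1$. If $\tilde D<1$, then \eqref{eq:h} and \eqref{eq:R} give
\[
1-R'(z)\ge\frac{3(\tilde D+z)}{2+\tilde D+3z}\ge\frac{3(2+\rho)z}{2+(4+\rho)z},
\]
because the middle term increases in $\tilde D$. This proves \eqref{eq:slope}. We now distinguish two cases.

\emph{Case 1: $\rho>1/3$ or $a>t/2$.} The integral in \eqref{eq:N2} is nonnegative, and we drop it. Then
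\begin{align*}
\Gamma(-X,a)&\ge\sigma t\Bigl[2(a+t)^2-\Bigl(a+\frac t\rho\Bigr)\Bigl(a+\frac t2\Bigr)\Bigr]\\
&=\sigma t\Bigl[a\Bigl(a+\Bigl(\frac72-\frac1\rho\Bigr)t\Bigr)+\Bigl(2-\frac1{2\rho}\Bigr)t^2\Bigr]>0 .
\end{align*}

\emph{Case 2: $\rho\le1/3$ and $a\le t/2$.} Put $y:=3t/(2\rho)$. By \eqref{eq:h} and \eqref{eq:chain},
\[
\sigma t=1-h\le1-e^{-y}\le\frac{2y}{2+y},
\]
so $\rho\sigma\le3/(2+y)$. For $z\le a$ we have $y\ge9z$, and \eqref{eq:slope} gives $1-R'(z)\ge\rho(2+\rho)\sigma z$. Hence
\[
N_\ell(a)\le\frac\sigma2\bigl(t^2+2ta-\rho(2+\rho)a^2\bigr),
\]
and this upper bound is positive. Writing $a=vt/\rho$, we obtain
\[
\Gamma(-X,a)>\frac{\sigma t^3}{2\rho^2}\Bigl[4(\rho+v)^2-(1+v)\bigl(\rho+2v-(2+\rho)v^2\bigr)\Bigr]
=\frac{\sigma t^3}{2\rho^2}\,\Phi_\rho(v)\ge0 .
\]

\step{Step 6: Sufficiency and uniqueness.}

Let $\rho\ge\rho^*$. By Steps 3 and 5, $\Gamma\ge0$, so the nested channel minimizes \eqref{eq:cost} among obedient channels. By Step~4 and Lemma~\ref{lem:price}(b), full revelation is the only channel of least cost for each moderate receiver. By Lemma~\ref{lem:price}(a), water-filling maximizes $U(\theta_0)$ among feasible rules, and every optimal rule minimizes every receiver's cost.

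In an optimal rule, an extreme receiver's channel therefore has $\Gamma=0$ almost surely. Up to null sets, it sends $-X$ to $-t$, and it sends $Z$ to $-t$ with some probability $\tilde q(\ell)$ and to $Z$ otherwise. Since $t$ is strictly increasing, \eqref{eq:obey} forces $SX'=\tilde qDZ'$ for almost every $\ell$. Thus $\tilde q=q$ almost everywhere.

\step{Step 7: Necessity.}

Let $\rho<\rho^*$. We construct a channel for bias $1$ that is balanced at $\rho$ and gives the lowest type more than the nested channel does. Assigning it to one extreme receiver keeps the rule feasible and lowers the loss.

\emph{A cheap pool.} Choose $v>0$ with $\Phi_\rho(v)<0$. As $\ell\to0$, up to terms of order $X^2$,
\[
Z=X,\qquad t=\rho X,\qquad h=1-\tfrac32X,\qquad k-h=3X .
\]
By \eqref{eq:R}, up to terms of order $a^2$, $R'(a)$ equals $1+3a/(2\rho)$ for $a<0$ and $1-\frac32(2+\rho)a$ for $a>0$. Hence
\[
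N_\ell(vX)=\tfrac34X^2\bigl(\rho+2v-(2+\rho)v^2\bigr)+O(X^3),
\]
and \eqref{eq:low} gives $\Gamma(-X,vX)=\frac34X^3\Phi_\rho(v)+O(X^4)$. So there are $x_0<0<a_0$ in the interior of $J$ with $\Gamma(x_0,a_0)<0$.

For $z_0>a_0$, let $\mu:=(z_0-a_0)/(z_0-x_0)$, so that $a_0=\mu x_0+(1-\mu)z_0$. By \eqref{eq:full}, $\Gamma(z_0,a_0)=O((z_0-a_0)^2)$. We can thus fix $z_0$ in the interior of $J$ such that
\[
G(s):=\mu\,\Gamma(x_0+s,a_0+s)+(1-\mu)\,\Gamma(z_0+s,a_0+s)
\]
is negative at $s=0$. Take a smooth probability density $\varphi$ whose support is so close to $0$ that $G<0$ on it, with $x_0+s\in(\theta_0,0)$ and $z_0+s\in(0,\theta_1)$. Put
\[
w(\theta):=\mu\varphi(\theta-x_0)+(1-\mu)\varphi(\theta-z_0).
\]
Let $c(\theta):=a_0-x_0$ for $\theta<0$ and $c(\theta):=a_0-z_0$ for $\theta\ge0$. With probability $\varepsilon w(\theta)$, we divert the report $\theta$ to the recommendation $\theta+c(\theta)$. The diverted mass satisfies \eqref{eq:obey} on its own.

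\emph{Restoring balance.} With the remaining probability $f(\theta):=1-\varepsilon w(\theta)$, we use nested pairs $(-\hat X,\hat Z)$, where $\hat Z=\ell-\hat X$. The low state is sent to $-\hat X+\hat S$. The high state is sent there with probability $\hat Q/(\ell-\hat S)$ and is revealed otherwise. The payoffs of the two types are
\begin{align*}
U^-&=f\,\hat S(2-\hat S)+\varepsilon w\,c(2-c),\\
U^+&=-f\,\hat Q(\ell-\hat S+2)+\varepsilon w\,c(2-c).
\end{align*}
Here and in the next display, $f,w,c$ are evaluated at $-\hat X$ for $U^-$ and at $\hat Z$ for $U^+$. Obedience and the integral condition for balance hold if
\begin{gather*}
\hat X'=\frac{f(\hat Z)\hat Q}{f(-\hat X)\hat S+f(\hat Z)\hat Q},\\
(U^-)'=-2(f\hat S+\varepsilon wc-\gamma)\hat X',\qquad
(U^+)'=2(-f\hat Q+\varepsilon wc-\gamma)\hat Z' .
\end{gather*}

Choose $\ell_0>0$ such that $[-X(\ell_0),Z(\ell_0)]$ misses the support of $w$, and keep the original pairs for $\ell\le\ell_0$. On $[\ell_0,\bar\ell]$ and near the original solution, $\hat S$ and $\hat Q$ are smooth functions of $(\ell,\hat X,U^-,U^+,\varepsilon)$, because $S<1$ and $W>0$. Since $S+Q>0$ there, the three equations form a smooth system in $(\hat X,U^-,U^+)$. The nested channel solves it at $\varepsilon=0$.

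Start the system from the original values at $\ell_0$. For small $\varepsilon>0$, the solution exists on $[\ell_0,\bar\ell]$ and is within $O(\varepsilon)$ of the original in the $C^1$ norm. The strict inequalities $\hat X'>0$, $\hat Z'>0$, $\hat S>0$ and $0<\hat Q<\ell-\hat S$ therefore persist, and so does the positive slope of the mean recommendation. We obtain a balanced channel on an interval of length $\bar\ell$, that is, on $J+s_\varepsilon$ for some $s_\varepsilon=O(\varepsilon)$. It can be translated back to $J$.

\emph{The gain.} From now on, $u,S,h,k,I$ are evaluated at $\bar\ell$. The lowest type gets $u$ from the nested channel and $\hat u:=U^-(\bar\ell)$ from the new one. Apply Lemma~\ref{lem:price}(a) and \eqref{eq:cost} to the new channel alone, on $J+s_\varepsilon$ and with $\gamma$ in place of $B$. This gives
\begin{equation}\label{eq:gain}
(\hat u-u)\int_{J+s_\varepsilon}\eta=V(s_\varepsilon)-\int_{J+s_\varepsilon}\E[\Gamma(\theta,a)\mid\theta]\dd\theta,
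\end{equation}
where
\[
V(s):=\int_{J+s}\Bigl[\bigl(2\gamma(\theta-\theta_0-s)-u\bigr)\eta(\theta)-P(\theta)\Bigr]\dd\theta .
\]
The case $\varepsilon=0$ shows that $V(0)=0$. By \eqref{eq:I} and the definition of $k$,
\[
V'(0)=2\gamma(h\bar\ell-I)+(u-S^2)(k-h)=-\frac{3\gamma Sh\bar\ell}{\gamma-S}+\frac{3\gamma Sh\bar\ell}{\gamma-S}=0 .
\]
Hence $V(s_\varepsilon)=o(\varepsilon)$.

An undiverted state is either a revealed high state, where $\Gamma=0$, or is sent within $O(\varepsilon)$ of the recommendation $-t$ of its original pair. Since $R'$ is locally Lipschitz, $N_\ell(a)=O((a+t)^2)$, and \eqref{eq:high} and \eqref{eq:low} give $\Gamma=O(\varepsilon^2)$ uniformly. The diverted mass contributes $\varepsilon\int G\varphi$ to the last integral in \eqref{eq:gain}. The right side of \eqref{eq:gain} is therefore $-\varepsilon\int G\varphi+o(\varepsilon)$, which is positive for small $\varepsilon>0$. Thus $\hat u>u$, and water-filling is not optimal.

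\end{document}
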